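\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\CE}{\mathcal C_E}

\title[Isometries of norm ideals]{Isometries of norm ideals of compact operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short self-contained proof is given of the theorem of Aminov and Chilin that the surjective linear isometries of a perfect Banach symmetric ideal $\CE\neq\mathcal C_2$ are the maps $x\mapsto uxv$ and $x\mapsto ux^tv$ with $u,v$ unitary. The proof needs neither weak topologies nor the description of Hermitian operators on $\CE$, and it applies to every Banach symmetric ideal $\CE\neq\mathcal C_2$, perfect or not. Linearity of surjective 2-local isometries follows in the same generality.
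\end{abstract}

\maketitle

\section{Introduction}

Let $\CE$ be the ideal of compact operators on a complex separable infinite-dimensional Hilbert space $\HH$ associated with a Banach symmetric sequence space $E\subset c_0$. Write $x^t$ for the transpose of $x$ in a fixed orthonormal basis. For unitary $u$ and $v$, each of the formulas
\begin{equation}\label{e1}
V(x)=uxv,\qquad V(x)=ux^tv
\end{equation}
defines a surjective linear isometry of $\CE$.

That there are no others was shown by Russo \cite{Ru} for the trace class, by Arazy \cite{Ar75} for $\mathcal C_p$ with $p\neq2$ (a short proof for this case is due to Erdos \cite{Er}), and by Sourour \cite{So} for all separable $E\neq l_2$. Aminov and Chilin \cite{AC} obtained the same conclusion for perfect ideals, that is, for $E\neq l_2$ with the Fatou property. Extensions to semifinite von Neumann algebras can be found in \cite{HS,FGHS}.

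The proof in \cite{AC} has two layers. One is Sourour's argument, which determines all Hermitian operators on the ideal and then studies how an isometry acts on them by conjugation. The other makes up for the possible lack of norm density of finite rank operators. It establishes the $\sigma(\CE,\CE^\times)$-continuity of isometries and of Hermitian operators by means of the ball topology, Rosenthal sets and weak sequential completeness.

Here each layer is replaced by an argument of a few lines. Comparing the subspaces $\BH x+x\BH$ shows that an isometry preserves rank one (Proposition \ref{p3}). A commutator with a reflection shows that an isometry fixing the rank one operators fixes everything (Proposition \ref{p4}). Since no operator is ever approximated by finite rank ones, the Fatou property is not needed, and Theorem \ref{t1} holds for every $E\neq l_2$.

These two propositions are the contribution of this note. The remaining ingredients are known, and we prove them in full. The use of Hermitian operators goes back to Lumer \cite{Lu}. Proposition \ref{p2} is in substance \cite[Lemma 1]{So}, which rests on \cite{ST}. Our proof of it is a variant of Arazy's argument for sequence spaces \cite{Ar85} (see also \cite[Section 3]{HS}), and Proposition \ref{p1} corresponds to \cite[Lemma 4]{Ar85}. The linear algebra in the proof of Theorem \ref{t1} is the classical treatment of rank one preservers (cf.\ \cite{MM,OS}).

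\section{Preliminaries}

A \emph{Banach symmetric sequence space} is here a non-zero linear subspace $E$ of the real space $c_0$, with a complete norm, such that $\alpha\in E$ and $\|\alpha\|_E\le\|\beta\|_E$ whenever $\alpha\in c_0$, $\beta\in E$ and the non-increasing rearrangement of $|\alpha|$ is dominated by that of $|\beta|$. As usual, we scale the norm so that $\|(1,0,0,\dots)\|_E=1$; this does not affect the isometries. We identify $\mathbb R^n$ with the sequences supported in $\{1,\dots,n\}$. The condition $E\neq l_2$ refers to normed spaces, so it allows $l_2$ with a different symmetric norm.

The \emph{Banach symmetric ideal} $\CE$ consists of the compact operators $x$ whose sequence of singular values $\{s_n(x)\}$ lies in $E$. It is a Banach space under the norm $\|x\|=\|\{s_n(x)\}\|_E$ \cite{KS}, and
$$
\|axb\|\le\|a\|_\infty\|x\|\,\|b\|_\infty,\qquad \|x^t\|=\|x\|
$$
for $x\in\CE$ and $a,b$ in the algebra $\BH$ of bounded operators on $\HH$. For $\xi,\eta\in\HH$, let $\xi\otimes\eta$ be the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. Its norm in $\CE$ is $\|\xi\|\,\|\eta\|$.

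A bounded operator $T$ on $\CE$ is \emph{Hermitian} if $e^{i\tau T}$ is an isometry for every real $\tau$. The maps $x\mapsto ax$ and $x\mapsto xa$ with $a=a^*\in\BH$ are Hermitian. If $T$ is Hermitian and $V$ is a surjective linear isometry, then $VTV^{-1}$ is Hermitian. Moreover, for Hermitian $T$,
\begin{equation}\label{e2}
\varphi(Tx)\in\mathbb R\quad\text{whenever}\quad \varphi\in\CE^*,\ \ \|\varphi\|\le1,\ \ \varphi(x)=\|x\|.
\end{equation}
Indeed, $\operatorname{Re}\varphi(e^{i\tau T}x)$ is largest at $\tau=0$, where its derivative is $-\operatorname{Im}\varphi(Tx)$.

The hypothesis $E\neq l_2$ enters only through the next proposition.

\begin{proposition}\label{p1}
If $E\neq l_2$, then there are $n\ge2$ and $\alpha,\beta\in\mathbb R^n_+$ such that $\alpha_1\beta_2\neq\alpha_2\beta_1$ and
\begin{equation}\label{e3}
\sum_k\beta_k\alpha_k=\|\alpha\|_E,\qquad \sum_k\beta_k\gamma_k\le\|\gamma\|_E\quad\text{for all }\gamma\in\mathbb R^n.
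\end{equation}
\end{proposition}

\begin{proof}
Let $S_n$ be the set of vectors in $\mathbb R^n_+$ of Euclidean length one. For each $\alpha\in S_n$, the Hahn--Banach theorem gives $\beta\in\mathbb R^n$ satisfying \eqref{e3}. Replacing $\beta$ by $|\beta|$ preserves \eqref{e3}, so we take $\beta\ge0$. If, for some $n$ and $\alpha$, this $\beta$ is not proportional to $\alpha$, then a permutation of the coordinates finishes the proof.

Otherwise $\beta=\|\alpha\|_E\,\alpha$ in all cases. Then $\|\gamma\|_E\ge\|\alpha\|_E\cos\theta$ for any $\alpha,\gamma\in S_n$ making an angle $\theta$. Cutting the arc from $\alpha$ to $\gamma$ into $m$ equal parts improves this to $\|\gamma\|_E\ge\|\alpha\|_E\cos^m(\theta/m)$, and the last factor tends to $1$. So $\|\cdot\|_E$ is constant on $S_n$, and the norms of $E$ and $l_2$ agree on finitely supported sequences. Completeness of $E$ now gives $l_2\subset E$ with equal norms, while $E\subset l_2$ because truncation does not increase $\|\cdot\|_E$. This contradicts $E\neq l_2$.
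\end{proof}

\section{Hermitian operators and operators of rank one}

For $x\in\CE$, consider the linear subspace
$$
M(x)=\{ax+xb:\ a,b\in\BH\}\subset\CE .
$$
Let $e=\xi\otimes\eta$ with $\xi,\eta$ unit vectors, and put $p=ee^*=\xi\otimes\xi$ and $q=e^*e=\eta\otimes\eta$. Then
\begin{equation}\label{e4}
M(e)=\{y\in\CE:\ (1-p)y(1-q)=0\}.
\end{equation}
One inclusion is clear, and if $(1-p)y(1-q)=0$, then $y=(ye^*)e+e\,(e^*y(1-q))$.

\begin{proposition}\label{p2}
Let $E\neq l_2$, and let $T$ be a Hermitian operator on $\CE$. Then $Te\in M(e)$ for every operator $e$ of rank one.
\end{proposition}

\begin{proof}
We may assume that $e=\xi_1\otimes\eta_1$ with unit vectors $\xi_1,\eta_1$. By \eqref{e4}, we have to show that $\langle(Te)\eta_2,\xi_2\rangle=0$ for all unit vectors $\xi_2\perp\xi_1$ and $\eta_2\perp\eta_1$. Take $n,\alpha,\beta$ from Proposition \ref{p1}, extend these vectors to orthonormal systems $\{\xi_k\}_{k=1}^n$ and $\{\eta_k\}_{k=1}^n$, and put
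$$
e_k=\xi_k\otimes\eta_k,\qquad \varphi_k(x)=\langle x\eta_k,\xi_k\rangle,\qquad c_{kj}=\varphi_j(Te_k).
$$
Our aim is $c_{12}=0$.

The operator $\sum_k\varphi_k(x)e_k$ is the average of
$$
\Big(\sum_k\varepsilon_k\,\xi_k\otimes\xi_k\Big)\,x\,\Big(\sum_k\varepsilon_k\,\eta_k\otimes\eta_k\Big)
$$
over all signs $\varepsilon_k=\pm1$. Hence $\|\{|\varphi_k(x)|\}_{k=1}^n\|_E\le\|x\|$ for all $x\in\CE$. Let $z_1,\dots,z_n$ be complex numbers of modulus one. By \eqref{e3}, the functional $\sum_j\beta_j\bar z_j\varphi_j$ has norm at most $1$, and its value at $\sum_k\alpha_kz_ke_k$ is $\|\alpha\|_E$, which is the norm of this operator. So, by \eqref{e2}, the trigonometric polynomial
$$
\sum_{k,j}\alpha_k\beta_j\,c_{kj}\,z_k\bar z_j
$$
takes only real values. Its coefficients at $z_1\bar z_2$ and $z_2\bar z_1$ are therefore conjugate, and
$$
\alpha_1\beta_2|c_{12}|=\alpha_2\beta_1|c_{21}|.
$$
The same argument with the pairs $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$ interchanged gives $\alpha_1\beta_2|c_{21}|=\alpha_2\beta_1|c_{12}|$. Adding, we obtain
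$$
(\alpha_1\beta_2-\alpha_2\beta_1)(|c_{12}|+|c_{21}|)=0,
$$
whence $c_{12}=0$.
\end{proof}

\section{Isometries and operators of rank one}

The idea of the next proof is that, among the non-zero subspaces $M(x)$, the minimal ones are those with $x$ of rank one.

\begin{proposition}\label{p3}
If $E\neq l_2$, then every surjective linear isometry $V$ of $\CE$ maps operators of rank one to operators of rank one.
\end{proposition}

\begin{proof}
For any surjective linear isometry $U$ of $\CE$,
\begin{equation}\label{e5}
U(M(y))\subset M(Uy)\quad\text{whenever $Uy$ has rank one.}
\end{equation}
Indeed, if $T$ is left or right multiplication by a self-adjoint operator, then $U(Ty)=(UTU^{-1})(Uy)\in M(Uy)$ by Proposition \ref{p2}, and such elements $Ty$ span $M(y)$.

Let $e,p,q$ be as in \eqref{e4}, and put $x=Ve$. Let $f$ be the first term of a Schmidt expansion of $x$. Then $f$ has rank one and $f=p'x=xq'$ for some projections $p',q'$, so $M(f)\subset M(x)$. Put $g=V^{-1}f$. Applying \eqref{e5} first with $(U,y)=(V,g)$ and then with $(U,y)=(V^{-1},x)$, we get
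$$
M(g)\subset V^{-1}(M(f))\subset V^{-1}(M(x))\subset M(e).
$$
By \eqref{e4}, this means that
$$
(1-p)\,a\,g(1-q)=0=(1-p)g\,a\,(1-q)\quad\text{for all }a\in\BH .
$$
As $p\neq1$ and $q\neq1$, it follows that $g(1-q)=0=(1-p)g$. Thus $g=pgq$ is a multiple of $e$, and $f=Vg$ is a non-zero multiple of $x$. Hence $x$ has rank one.
\end{proof}

The following proposition takes the place of the continuity results of \cite{AC}.

\begin{proposition}\label{p4}
A surjective linear isometry $W$ of $\CE$ that fixes every operator of rank one is the identity.
\end{proposition}

\begin{proof}
Let $p$ be a projection of rank one. The reflection $Jx=(1-2p)x$ is an isometry of $\CE$, and hence so is $G=JW^{-1}JW$. Fix $x\in\CE$. The operator $pWx$ has rank at most one, so it is fixed by $W^{-1}$, and
$$
Gx=JW^{-1}(Wx-2pWx)=J(x-2pWx)=x+d,\qquad d=2p(Wx-x).
$$
Since $d$ has rank at most one, $Wd=d$, and the same formula gives $Gd=d$. Therefore $G^mx=x+md$, and $m\|d\|\le2\|x\|$ for all $m\in\mathbb N$. So $p(Wx-x)=0$. As $p$ is arbitrary, $Wx=x$.
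\end{proof}

\section{Isometries and 2-local isometries of a Banach symmetric ideal}

We can now prove the main theorem. For spaces $E$ with the Fatou property it is the main result of \cite{AC}.

\begin{theorem}\label{t1}
Let $E\subset c_0$ be any Banach symmetric sequence space other than $l_2$, and let $V$ be a surjective linear isometry of $\CE$. Then, for some unitary operators $u,v\in\BH$, either $V(x)=uxv$ for all $x\in\CE$, or $V(x)=ux^tv$ for all $x\in\CE$.
\end{theorem}

\begin{proof}
For non-zero $\xi,\eta\in\HH$, put
$$
L_\xi=\{\xi\otimes\zeta:\zeta\in\HH\},\qquad R_\eta=\{\zeta\otimes\eta:\zeta\in\HH\}.
$$
Every linear space of operators of rank at most one lies in some $L_\xi$ or $R_\eta$. To see this, note that $\xi\otimes\eta+\xi'\otimes\eta'$ has rank two if both pairs $\xi,\xi'$ and $\eta,\eta'$ are linearly independent. So, if the space contains non-zero $\xi\otimes\eta$ and $\xi'\otimes\eta'$ with $\xi,\xi'$ independent, then $\eta'\in\mathbb C\eta$. For any other non-zero element $\xi''\otimes\eta''$, the vector $\xi''$ is independent of $\xi$ or of $\xi'$, and again $\eta''\in\mathbb C\eta$.

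Thus the $L_\xi$ and the $R_\eta$ are exactly the maximal spaces of this kind. By Proposition \ref{p3}, applied to $V$ and $V^{-1}$, they are permuted by $V$. Since $L_\xi\cap R_\eta=\mathbb C\,\xi\otimes\eta$, two distinct maximal spaces are of the same type ($L$ or $R$) if and only if their intersection is zero. Hence $V$ either preserves both types or interchanges them. Transposition interchanges them, so, replacing $V$ by $x\mapsto V(x^t)$ if necessary, we assume that $V$ preserves the types.

Fix a unit vector $\omega$ and write $V(\omega\otimes\omega)=\xi_0\otimes\eta_0$ with unit vectors $\xi_0,\eta_0$. Then $V$ maps $R_\omega$ isometrically onto $R_{\eta_0}$, and $L_\omega$ isometrically onto $L_{\xi_0}$. So there are unitary operators $u,w$ such that
$$
V(\xi\otimes\omega)=(u\xi)\otimes\eta_0,\qquad V(\omega\otimes\eta)=\xi_0\otimes(w\eta)\qquad(\xi,\eta\in\HH).
$$
In particular, $u\omega=\xi_0$ and $w\omega=\eta_0$. The isometry $W(x)=u^*V(x)w$ preserves the types and fixes all $\xi\otimes\omega$ and $\omega\otimes\eta$. It therefore maps each $L_\xi$ and each $R_\eta$ onto itself, and so leaves each line $\mathbb C\,\xi\otimes\eta$ invariant. Now every non-zero element of $L_\xi$ is an eigenvector of $W$, so $W$ is a scalar on $L_\xi$. This scalar is $1$, because $\xi\otimes\omega$ is fixed.

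Thus $W$ fixes all operators of rank one. By Proposition \ref{p4}, $W$ is the identity, that is, $V(x)=uxw^*$ for all $x\in\CE$.
\end{proof}

A map $\Phi\colon\CE\to\CE$, not assumed linear, is a \emph{2-local isometry} if on every pair of points it agrees with some surjective linear isometry. The following consequence was proved by Moln\'ar \cite{Mo} for separable ideals and in \cite{AC} for perfect ones. As in those papers, we use the trace pairing.

\begin{corollary}
If $E\neq l_2$, then every surjective 2-local isometry $\Phi$ of $\CE$ is linear, and hence has one of the forms \eqref{e1}.
\end{corollary}

\begin{proof}
The maps \eqref{e1} preserve the norm and the rank, and they preserve $\operatorname{tr}(xy^*)$ for $x\in\CE$ and $y$ of rank one. By Theorem \ref{t1}, the same is true of $\Phi$. Given $f$ of rank one, choose $y$ with $\Phi(y)=f$. Then $y$ has rank one, and $\operatorname{tr}(\Phi(x)f^*)=\operatorname{tr}(xy^*)$ is linear in $x\in\CE$. The functionals $\operatorname{tr}(\,\cdot\,f^*)$ separate the points of $\CE$, so $\Phi$ is linear, and Theorem \ref{t1} applies to it.
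\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Aminov and V. Chilin, \emph{Isometries of perfect norm ideals of compact operators}, arXiv:1703.01543 (2017).

\bibitem{Ar75} J. Arazy, \emph{The isometries of $C_p$}, Israel J. Math. \textbf{22} (1975), 247--256.

\bibitem{Ar85} J. Arazy, \emph{Isometries of complex symmetric sequence spaces}, Math. Z. \textbf{188} (1985), 427--431.

\bibitem{Er} J. A. Erdos, \emph{A simple proof of Arazy's theorem}, Proc. Edinburgh Math. Soc. (2) \textbf{37} (1994), 239--242.

\bibitem{FGHS} K. Fang, T. Guo, J. Huang and F. Sukochev, \emph{Isometric structure in noncommutative symmetric spaces}, arXiv:2512.20972 (2025).

\bibitem{HS} J. Huang and F. Sukochev, \emph{Hermitian operators and isometries on symmetric operator spaces}, J. Eur. Math. Soc. \textbf{26} (2024), 3287--3325.

\bibitem{KS} N. J. Kalton and F. A. Sukochev, \emph{Symmetric norms and spaces of operators}, J. Reine Angew. Math. \textbf{621} (2008), 81--121.

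\bibitem{Lu} G. Lumer, \emph{On the isometries of reflexive Orlicz spaces}, Ann. Inst. Fourier \textbf{13} (1963), 99--109.

\bibitem{MM} M. Marcus and B. N. Moyls, \emph{Transformations on tensor product spaces}, Pacific J. Math. \textbf{9} (1959), 1215--1221.

\bibitem{Mo} L. Moln\'ar, \emph{2-local isometries of some operator algebras}, Proc. Edinburgh Math. Soc. (2) \textbf{45} (2002), 349--352.

\bibitem{OS} M. Omladi\v c and P. \v Semrl, \emph{Additive mappings preserving operators of rank one}, Linear Algebra Appl. \textbf{182} (1993), 239--256.

\bibitem{Ru} B. Russo, \emph{Isometries of the trace class}, Proc. Amer. Math. Soc. \textbf{23} (1969), 213.

\bibitem{ST} H. Schneider and R. E. L. Turner, \emph{Matrices Hermitian for an absolute norm}, Linear and Multilinear Algebra \textbf{1} (1973), 9--31.

\bibitem{So} A. R. Sourour, \emph{Isometries of norm ideals of compact operators}, J. Funct. Anal. \textbf{43} (1981), 69--77.

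\end{thebibliography}

\end{document}
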